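\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\title{\textbf{A SHORT PROOF OF THE LOOPTREE LIMIT FOR THE BOUNDARY OF RANDOM PLANAR MAPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{\mathbf{m}}
\newcommand{\ms}{\widehat{\m}}
\newcommand{\vs}{\widehat{v}}
\newcommand{\Fs}{\widehat{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\wq}{w_{\q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Lts}{\mathscr{L}}
\newcommand{\Xe}{X^{\mathrm{exc}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
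\newtheorem{Rk}[Th]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Richier proved that the boundary of a non-generic critical Boltzmann map with parameter $\alpha\in(1,3/2)$ converges, after rescaling, to the stable looptree with parameter $1/(\alpha-1/2)$. We give a short proof under the same assumptions. The boundary is coded by a random walk stopped at a first passage time, which is the perimeter plus one. The law of this time is known, and Wald's identity turns it directly into the scaling limit of the walk. No enumeration of maps with a simple boundary, no Tauberian theorem and no result on random trees is needed, and the normalisation comes out explicitly.
\end{abstract}

\section{Introduction}

This note gives a new proof of the main theorem of Richier \cite{Ric}, which describes the large faces of Boltzmann planar maps in the dense phase.

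\medskip

\noindent\textbf{Model and motivation.} Fix nonnegative numbers $\q=(q_1,q_2,\ldots)$. Let $M_k$ be a random rooted bipartite planar map whose root face has degree $2k$, chosen with probability proportional to the product of $q_{\deg(f)/2}$ over the other faces $f$. Its boundary $\partial M_k$ is the graph formed by the vertices and edges of the root face, with its own graph distance.

A probability measure $\mu$ on the nonnegative integers is attached to $\q$ (see Section \ref{sec:maps}). The sequence is \textit{non-generic critical} with parameter $\alpha\in(1,2)$ when $\mu$ has mean one and $\mu([k,\infty))=\ell(k)k^{-\alpha}$ with $\ell$ slowly varying. Such sequences lead to the maps with large faces of Le Gall \& Miermont \cite{LGM}, and occur in the $O(n)$ loop model \cite{BBG}. For $\alpha<3/2$, the \textit{dense phase}, a large face touches itself at all scales. Its shape is described by the \textit{stable looptrees} $(\Lts_\beta:\beta\in(1,2))$ of Curien \& Kortchemski \cite{CK}, whose definition is recalled in Section \ref{sec:looptrees}.

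\medskip

\noindent\textbf{Main result.} The following is \cite[Theorem 1.1]{Ric}, with the slowly varying function identified.

\begin{Th}\label{th:main}
Suppose that $\q$ is non-generic critical with parameter $\alpha\in(1,3/2)$, and put $\beta:=1/(\alpha-1/2)$. Let $\Lambda:=C_\q\,\ell$, where $C_\q\in(0,\infty)$ is given by \eqref{eq:bn}. Then
\[\frac{\Lambda(k)}{(2k)^{\alpha-1/2}}\cdot\partial M_k\ \underset{k\to\infty}{\overset{(d)}{\longrightarrow}}\ \Lts_\beta\]
for the Gromov--Hausdorff topology.
\end{Th}

In particular, the normalisation is a pure power when $\ell$ has a positive finite limit, which is the case used in \cite{Ric} for the $O(n)$ model. The local limits studied in \cite{Ric} are not considered here.

\medskip

\noindent\textbf{Earlier work.} The proof in \cite{Ric} adapts the strategy of \cite{CKperco}. It represents the boundary by a two-type Galton--Watson tree, which the bijection of \cite{JS} turns into a one-type tree. The offspring law $\nu$ of this tree involves the partition functions of maps with a \textit{simple} boundary, and the technical core of the argument is to estimate them. One expands the generating function of general maps at its singularity, inverts a functional equation to expand that of maps with a simple boundary, and obtains the tail of $\nu$ from a Tauberian theorem. A bound on the height of the tree \cite{Duq} and the invariance principle of \cite{CK} then give the result.

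The last step can now be shortened. Marzouk \cite{Mar} observed that the relevant looptrees are coded directly by \L ukasiewicz paths, and proved that this coding is continuous at ``pure jump'' paths with no assumption on heights; see also Khanfir \cite{Kha}. These works take the convergence of the path as an input, so they do not replace the analysis of $\nu$. For further results on $\nu$ and on the other phases, see \cite{BC,KR}.

\medskip

\noindent\textbf{Overview and comments.} Our main point is that $\nu$ need not be estimated. In Section \ref{sec:structure}, we code the boundary by a random walk $S$ stopped at its hitting time $\tau$ of $-1$. The steps of $S$ are not explicit, but $\Pb(\tau=2k+1)$ is, up to an exponential factor, the partition function of \textit{all} maps with perimeter $2k$. This is computed in Section \ref{sec:Boltzmann}. Writing $\E[e^{-\lambda\tau}]=e^{-\psi(\lambda)}$, we have Wald's identity
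\[\E\big[e^{-\psi(\lambda/n)S_n}\big]=e^{\lambda}.\]
Letting $n\to\infty$ in it shows that $S$ is attracted to a stable law (Proposition \ref{prop:stable}). This replaces the singular expansions, the inversion and the Tauberian step. Distances are an explicit function of the walk, and a short covering argument lets us pass to the limit in this function.

Several ingredients are borrowed. The decomposition of a map along its root component goes back to \cite{BIPZ}, the law of $S_1+1$ is Richier's $\nu$, and Wald's identity is classical. The idea of working with the path rather than the tree is from \cite{Mar}, and the form \eqref{eq:d} of the looptree distance is from \cite{Kha}. The results of Section \ref{sec:looptrees} are known in essence \cite{CK,Mar,Kha}; we prove them in full. From the literature we use only the enumeration \eqref{eq:pointed} of pointed maps, which is also the starting point of \cite{Ric}, and standard facts on regular variation, random walks and stable processes. They are stated where they are needed.

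\begin{Not}
Throughout, $\q$ is as in Theorem \ref{th:main} and $\gamma:=\alpha-1/2=1/\beta\in(1/2,1)$. We write $\|\cdot\|$ for the uniform norm. For $a,b\in[0,L]$, we let $\delta_L(a,b):=\min(|a-b|,L-|a-b|)$ be the distance on a circle of length $L$.
\end{Not}

\section{Boltzmann distributions}\label{sec:Boltzmann}

\subsection{Maps and weight sequences}\label{sec:maps}

All maps are finite, planar, bipartite and rooted at an oriented edge. The \textit{root face} lies to the right of this edge, and its degree is the \textit{perimeter}. Let $\M_k$ be the set of maps with perimeter $2k$, where $\M_0$ contains only the vertex map $\dagger$. The weight $\wq(\m)$ is the product of $q_{\deg(f)/2}$ over the non-root faces of $\m$, and
\[F_k:=\sum_{\m\in\M_k}\wq(\m),\qquad \Pb(M_k=\m)=\frac{\wq(\m)}{F_k},\quad \m\in\M_k.\]
For $u\in(0,1]$, consider the equation
\begin{equation}\label{eq:R}
R=u+\sum_{j\geq1}\binom{2j-1}{j-1}q_jR^j.
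\end{equation}
The sequence $\q$ is \textit{admissible} if this equation has a positive solution for $u=1$ (see \cite{MM}). We then let $R(u)$ be its smallest positive solution, and set
\[Z:=R(1),\qquad \mu(0):=\frac1Z,\qquad \mu(j):=\binom{2j-1}{j-1}q_jZ^{j-1},\quad j\geq1.\]
By \eqref{eq:R}, $\mu$ is a probability measure.

\begin{Def}[\cite{Ric}]
An admissible sequence is non-generic critical with parameter $\alpha$ if $\mu$ has mean one and $\mu([k,\infty))=\ell(k)k^{-\alpha}$ for some slowly varying function $\ell$.
\end{Def}

\subsection{The partition function}

The bijection of Bouttier, Di Francesco \& Guitter \cite{BDG} counts maps with a marked vertex and a weight $u$ per unmarked vertex (see \cite[Proposition 2 and Section A.1]{Bud}, or \cite[Section 3.1]{BBG}). If $|\m|$ denotes the number of vertices of $\m$, then
\begin{equation}\label{eq:pointed}
\sum_{\m\in\M_k}|\m|\,u^{|\m|-1}\wq(\m)=\binom{2k}{k}R(u)^k,\qquad u\in(0,1].
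\end{equation}
The estimate below is in \cite{Ric}. We read it off an exact formula.

\begin{Lem}\label{lem:Fk}
Let $\xi$ have law $\mu$, and put $\rho:=1/(4Z)$ and $c_\q:=Z\alpha\sqrt\pi/\sin(\pi(\alpha-1))$. For $k\geq1$,
\begin{equation}\label{eq:Fk}
F_k=\frac{Z^{k+1}}{k+1}\binom{2k}{k}\,\E\left[\frac{\xi(\xi-1)}{k+\xi}\right]\ \underset{k\to\infty}{\sim}\ \frac{c_\q\,\ell(k)}{\rho^{k}\,k^{1+\gamma}}.
\end{equation}
\end{Lem}

\begin{proof}
With $R=Zy$, equation \eqref{eq:R} reads $u=u(y):=Z(y-\sum_{j\geq1}\mu(j)y^j)$. We have $u(0)=0$ and $u(1)=1$. Since $\mu$ has mean one,
\[u'(y)=Z\sum_{j\geq1}j\mu(j)(1-y^{j-1})>0,\qquad y\in[0,1).\]
Hence $R(u(y))=Zy$ for $y\in(0,1]$. Integrating \eqref{eq:pointed} over $u$ gives
\[F_k=\binom{2k}{k}\int_0^1(Zy)^ku'(y)\,\dd y=\binom{2k}{k}Z^{k+1}\sum_{j\geq1}j\mu(j)\left(\frac1{k+1}-\frac1{k+j}\right),\]
which is the exact formula. Next, let $g(x):=x^2/(1+x)$, so that $0\leq g'(x)\leq\min(2x,1)$. For every $\varepsilon>0$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\Pb(\xi>kx)/\Pb(\xi>k)\leq C\max(x^{-\alpha-\varepsilon},x^{-\alpha+\varepsilon})$ for all $x>0$ and all large $k$. By dominated convergence,
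\[\E\left[\frac{\xi^2}{k+\xi}\right]=k\int_0^\infty g'(x)\Pb(\xi>kx)\,\dd x\sim k^{1-\alpha}\ell(k)\int_0^\infty g'(x)x^{-\alpha}\,\dd x.\]
The last integral is $\alpha\int_0^\infty x^{1-\alpha}(1+x)^{-1}\dd x=\alpha\pi/\sin(\pi(\alpha-1))$. The term $\E[\xi/(k+\xi)]\leq1/k$ is negligible, and Stirling's formula concludes.
\end{proof}

\section{Structure of the boundary}\label{sec:structure}

\subsection{Coding by a path}

\noindent\textbf{The root component.} The \textit{contour} $(v_0,\ldots,v_{2k})$ of $\m\in\M_k$ lists the vertices met when walking around the root face, starting along the root edge. Thus $v_0=v_{2k}$. For $k\geq1$, the boundary is \textit{simple} if $v_0,\ldots,v_{2k-1}$ are distinct; this includes the map made of one edge. Let $\Fs_j$ be the total weight of the maps with a simple boundary and perimeter $2j$, and put $\Fs_0:=1$. Note that $\Fs_1\geq1$.

We recall a classical decomposition \cite{BIPZ}. Take a map $\ms$ with a simple boundary, of perimeter $p\geq2$ and contour $(\vs_0,\ldots,\vs_p)$, and arbitrary maps $\m_1,\ldots,\m_p$, possibly equal to $\dagger$. Graft each $\m_a$ by its root corner into the corner of the root face of $\ms$ at $\vs_a$. This gives a map $\m$ of weight $\wq(\ms)\prod_a\wq(\m_a)$, whose contour is $\vs_0$ followed by the contours of $\m_1,\ldots,\m_p$.

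Every $\m\neq\dagger$ arises exactly once in this way. Indeed, $\vs_1=v_1$. As long as $\vs_a\neq v_0$, the map $\m_a$ is the one enclosed by the contour between its first and last visits to $\vs_a$, and $\vs_{a+1}$ is the next vertex of the contour. When $\vs_a=v_0$, we have $p=a$ and the rest of the contour encloses $\m_p$. Each piece is attached by a single vertex, because two corners of the root face at the same vertex are joined inside this face by a Jordan curve that meets $\m$ only at that vertex.

\medskip

\noindent\textbf{Excursions.} An \textit{excursion} of length $n$ is a sequence $\s=(s_0,\ldots,s_n)$ with increments in $\{-1,1,3,5,\ldots\}$, such that $s_0=0$, $s_n=-1$ and $s_i\geq0$ for $i<n$. If $\s\neq(0,-1)$, then $s_1=p-1$ for an even $p\geq2$. Let $1=t_1<\cdots<t_{p+1}=n$ be the first positive times at which $\s$ visits $p-1,p-2,\ldots,-1$. Cutting at these times splits the rest of $\s$ into $p$ translated excursions, and this is a bijective decomposition.

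We define an excursion $W(\m)$ by matching the two decompositions. First, $W(\dagger):=(0,-1)$. For $\m\neq\dagger$, the increments of $W(\m)$ are $p-1$, followed by those of $W(\m_1),\ldots,W(\m_p)$. By induction, $W(\m)$ has length $2k+1$ when $\m\in\M_k$, and every excursion $\s$ with increments $2j_1-1,\ldots,2j_n-1$ satisfies
\begin{equation}\label{eq:weight}
\sum_{\m\,:\,W(\m)=\s}\wq(\m)=\prod_{i=1}^n\Fs_{j_i}.
\end{equation}

Each upward step of $W(\m)$ stands for a loop of $\partial\m$, and distances add up over the loops. Precisely, let $s_r^i:=(\min_{r\leq j\leq i}s_j-s_{r-1})^+$ for $1\leq r\leq i$, and $s_r^i:=0$ for $r>i$.

\begin{Lem}\label{lem:distance}
Let $\m\in\M_k$ and $\s=W(\m)$. For all $0\leq i,j\leq2k$,
\[d_{\partial\m}(v_i,v_j)=\sum_{r=1}^{2k}\delta_{s_r-s_{r-1}+1}(s_r^i,s_r^j).\]
\end{Lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\pi_0$ collapse each $\partial\m_a$ onto $\vs_a$, and let $\pi_a$ collapse everything outside $\partial\m_a$ onto $\vs_a$. Since $\partial\m_a$ is attached by $\vs_a$ only,
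\begin{equation}\label{eq:split}
d_{\partial\m}(v_i,v_j)=d_{\partial\ms}(\pi_0v_i,\pi_0v_j)+\sum_{a=1}^pd_{\partial\m_a}(\pi_av_i,\pi_av_j).
\end{equation}
The vertices $v_i$ with $t_a\leq i<t_{a+1}$ form the contour of $\m_a$, and $s_1^i=p-a$ for these $i$. Moreover $v_0=\vs_p$ and $s_1^0=0$. So the term $r=1$ of the lemma is the first term of \eqref{eq:split}.

The steps $r=t_2,\ldots,t_p$ go down and contribute nothing. Now let $t_a<r<t_{a+1}$. If $i\in[t_a,t_{a+1})$, then $s_r^i$ is the corresponding quantity for $W(\m_a)$. Otherwise $s_r^i=0=s_r^{t_a}$, because either $i<r$, or the path visits $p-a-1<s_{r-1}$ during $[r,i]$. By induction, the terms $t_a<r<t_{a+1}$ add up to $d_{\partial\m_a}(\pi_av_i,\pi_av_j)$.
\end{proof}

\subsection{Distribution of the path}

By Lemma \ref{lem:Fk}, $\Phi:=\sum_{k\geq0}F_k\rho^k$ is finite. The decomposition along the root component gives $\Phi=\sum_{j\geq0}\Fs_j\rho^j\Phi^{2j}$. We may therefore define a random walk $S$, started at $0$, by
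\[\Pb(S_1=2j-1)=\Fs_j\,\rho^j\,\Phi^{2j-1},\qquad j\geq0.\]
Let $\tau$ be its hitting time of $-1$.

\begin{Prop}\label{prop:law}
The time $\tau$ is a.s.\ finite, and $\Pb(\tau=2k+1)=F_k\rho^k/\Phi$ for $k\geq0$. Given $\tau=2k+1$, the path $(S_0,\ldots,S_\tau)$ has the law of $W(M_k)$.
\end{Prop}

\begin{proof}
Let $\s$ be an excursion of length $2k+1$, with increments $2j_i-1$. These add up to $-1$, so $\sum_ij_i=k$. By \eqref{eq:weight},
\[\Pb\big((S_0,\ldots,S_{2k+1})=\s\big)=\frac{\rho^k}{\Phi}\prod_i\Fs_{j_i}=\frac{F_k\rho^k}{\Phi}\,\Pb(W(M_k)=\s).\]
Sum over $\s$, and then over $k$.
\end{proof}

\section{Scaling limits}\label{sec:scaling}

Let $X$ be the stable L\'evy process with no negative jumps such that $\E[e^{-\theta X_t}]=e^{t\theta^\beta}$ for $\theta\geq0$. Let $(g_1,d_1)$ be the excursion interval of $X$ above its running infimum that contains time $1$. As in \cite{Cha,CK}, the \textit{normalised excursion} is
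\[\Xe_t:=(d_1-g_1)^{-1/\beta}\big(X_{g_1+t(d_1-g_1)}-X_{g_1}\big),\qquad t\in[0,1].\]

\subsection{Scaling limit of the walk}

Recall that $\Lambda=C_\q\ell$. We set
\begin{equation}\label{eq:bn}
C_\q:=\frac{2^\gamma\,\Gamma(1-\gamma)\,c_\q}{\gamma\,\Phi}\qquad\text{and}\qquad b_n:=\frac{n^\gamma}{\Lambda(n)}.
\end{equation}
The next statement is the key step.

\begin{Prop}\label{prop:stable}
As $n\to\infty$, $S_n/b_n$ converges in distribution to $X_1$.
\end{Prop}

\begin{proof}
Let $\psi(\lambda):=-\log\E[e^{-\lambda\tau}]$, an increasing bijection of $[0,\infty)$. By Proposition \ref{prop:law} and \eqref{eq:Fk}, we have $\Gamma(1-\gamma)\Pb(\tau>n)\sim1/b_n$. For a tail that is regularly varying with index $-\gamma\in(-1,0)$, the Abelian theorem \cite[Corollary 8.1.7]{BGT} gives $1-\E[e^{-\lambda\tau}]\sim\Gamma(1-\gamma)\Pb(\tau>1/\lambda)$ as $\lambda\to0$. Hence
\begin{equation}\label{eq:psi}
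b_n\psi(\lambda/n)\underset{n\to\infty}{\longrightarrow}\lambda^\gamma,\qquad\lambda>0.
\end{equation}
The walk goes down by unit steps. So, given $S_1$, the time $\tau-1$ is a sum of $S_1+1$ independent copies of $\tau$. This gives $e^{-\psi(\lambda)}=e^{-\lambda}\E[e^{-\psi(\lambda)(S_1+1)}]$, that is,
\[\E\big[e^{-\psi(\lambda)S_1}\big]=e^\lambda.\]
Fix $\theta>0$ and define $\lambda_n$ by $b_n\psi(\lambda_n/n)=\theta$. By \eqref{eq:psi} and monotonicity, $\lambda_n\to\theta^\beta$. Therefore
\[\E\big[e^{-\theta S_n/b_n}\big]=\E\big[e^{-\psi(\lambda_n/n)S_1}\big]^n=e^{\lambda_n}\underset{n\to\infty}{\longrightarrow}e^{\theta^\beta}=\E\big[e^{-\theta X_1}\big].\]
The Laplace transforms of the measures $e^{-y}\Pb(S_n/b_n\in\dd y)$ thus converge in a neighbourhood of $0$. By the continuity theorem \cite{Cur}, these measures converge weakly to $e^{-y}\Pb(X_1\in\dd y)$. So the law of $S_n/b_n$ converges vaguely to that of $X_1$, hence weakly.
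\end{proof}

The passage to the conditioned walk is standard; see \cite{Lig} and \cite[Section 4]{Duq}. It is usually written for aperiodic walks, whereas ours has span two, so we recall the argument.

\begin{Lem}\label{lem:excursion}
As $n\to\infty$ along odd integers, the law of $(S_{\lfloor nt\rfloor}/b_n:t\in[0,1])$ given $\tau=n$ converges to that of $\Xe$, for the Skorokhod topology.
\end{Lem}

\begin{proof}
Let $f_t$ be the density of $X_t$, which is bounded, uniformly continuous and positive at $0$. By Proposition \ref{prop:stable} and Skorokhod's invariance principle \cite{Sko}, the unconditioned process converges to $X$. The steps are odd and take both values $\pm1$, so Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} reads
\[\sup_{z\equiv n\ (\mathrm{mod}\ 2)}\left|\tfrac12b_n\Pb(S_n=z)-f_1(z/b_n)\right|\underset{n\to\infty}{\longrightarrow}0.\]
Fix $t\in(0,1)$ and let $m=\lfloor nt\rfloor$. The law of $(S_0,\ldots,S_m)$ given $S_n=-1$ has a density with respect to its unconditioned law. On $\{S_m=z\}$, this density is
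\[\frac{\Pb(S_{n-m}=-1-z)}{\Pb(S_n=-1)}=\frac{f_{1-t}(-z/b_n)}{f_1(0)}+o(1),\]
uniformly in $z\equiv m\pmod 2$. Given $S_n=-1$, the rescaled walk therefore converges on $[0,t]$ to the bridge of $X$ from $0$ to $0$. Its law is invariant under reversing the order of the steps, which gives tightness, and hence convergence, on $[0,1]$.

By the cycle lemma, shifting the discrete bridge cyclically at its first minimum produces the walk given $\tau=n$. By Chaumont's theorem \cite{Cha}, the stable bridge a.s.\ reaches its infimum at a unique time, where it is continuous, and its cyclic shift at this time has the law of $\Xe$. The shift is continuous at such paths, and the lemma follows.
\end{proof}

\subsection{Looptrees coded by paths}\label{sec:looptrees}

Let $x:[0,1]\to[0,\infty)$ be c\`adl\`ag. For $r\in(0,1]$, put $\Delta_r(x):=(x(r)-x(r-))^+$. For $t\in[0,1]$, consider the open interval
\[A_r^t:=\Big(x(r-),\ \inf_{[r,t]}x\Big),\]
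which is empty if $r>t$ or if its endpoints are not in increasing order. Let $x_r^t\in[0,\Delta_r(x)]$ be its length. For $\eta\geq0$, define
\begin{equation}\label{eq:d}
d_x^\eta(s,t):=\sum_{r\in(0,1]}\delta_{\Delta_r(x)+\eta}(x_r^s,x_r^t),\qquad s,t\in[0,1].
\end{equation}
Only the upward jumps of $x$ contribute. The \textit{stable looptree} $\Lts_\beta$ is the compact metric space obtained as the quotient of $[0,1]$ by the continuous pseudo-distance $d^0_{\Xe}$. This is the definition of \cite{CK}, written as in \cite{Kha}: in the genealogical language of \cite{CK}, the only terms that can be nonzero come from the last common ancestor of $s$ and $t$, and from the ancestors of exactly one of them.

For fixed $t$, the intervals $A_r^t$ lie in $[0,x(t)]$. They are disjoint, because $\inf_{[r,t]}x\leq x(r'-)$ when $r<r'\leq t$. For a finite set $K\subset(0,1]$, the measure of the part of $[0,x(t)]$ left uncovered by $(A_r^t:r\in K)$ is therefore
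\begin{equation}\label{eq:U}
U_K^x(t):=x(t)-\sum_{r\in K}x_r^t\ \geq\ \sum_{r\notin K}x_r^t.
\end{equation}
This quantity decreases as $K$ grows. It will control all the small loops at once.

\begin{Lem}\label{lem:small}
Almost surely, $x=\Xe$ satisfies $\inf_K\|U_K^x\|=0$.
\end{Lem}

\begin{proof}
Call $t$ \textit{good} if $\inf_KU_K^x(t)=0$, that is, if $x(t)=\sum_rx_r^t$. The time $1$ is good since $x(1)=0$. We first check that good times are a.s.\ dense.

Fix $t>0$. The reversed process $(X_t-X_{(t-s)-}:0\leq s\leq t)$ has the law of $X$ on $[0,t]$. The ladder height process of $X$ is a stable subordinator of index $\beta-1\in(0,1)$ \cite[Lemma VIII.1]{Ber}, so its closed range is Lebesgue-null. The running supremum of the reversed process is thus the sum of its jumps, which means that a.s.
\[X_t-\inf_{[0,t]}X=\sum_{0<r\leq t}\Big(\inf_{[r,t]}X-X_{r-}\Big)^+.\]
This holds for all rational $t$ simultaneously. For $t\in(g_1,d_1)$, the left side is $X_t-X_{g_1}$ and the terms $r\leq g_1$ vanish. So $(t-g_1)/(d_1-g_1)$ is good for every rational $t\in(g_1,d_1)$.

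Now let $t\leq t'$ and $h:=\inf_{[t,t']}x$. For every $r$, the intervals $A_r^t$ and $A_r^{t'}$ have the same intersection with $[0,h)$. Hence
\[U_K^x(t)\leq U_K^x(t')+x(t)-h.\]
Fix $\varepsilon>0$. Since $x$ is c\`adl\`ag with no negative jumps, there is $\zeta>0$ such that $x(t)-h\leq\varepsilon$ whenever $t'-t\leq\zeta$. Choose a finite set $T$ of good times that meets $[t,t+\zeta]$ for every $t\in[0,1]$. Then choose $K$ such that $U_K^x\leq\varepsilon$ on $T$. We obtain $\|U_K^x\|\leq2\varepsilon$.
\end{proof}

\begin{Lem}\label{lem:continuity}
Let $x$ and $(y_k)$ be nonnegative c\`adl\`ag functions on $[0,1]$, with $\inf_K\|U_K^x\|=0$. If $\|y_k-x\|\to0$ and $\eta_k\downarrow0$, then $\|d_{y_k}^{\eta_k}-d_x^0\|\to0$.
\end{Lem}

\begin{proof}
Fix a finite set $K$. For all $r$ and $t$, the quantities $x_r^t$ and $\Delta_r(x)$ change by at most $2\|y_k-x\|$ when $x$ is replaced by $y_k$. So the terms $r\in K$ of \eqref{eq:d} converge uniformly, and $\|U_K^{y_k}\|\to\|U_K^x\|$. Since $\delta_L(a,b)\leq a+b$, inequality \eqref{eq:U} shows that the other terms have a sum in $[0,2\|U_K^{y_k}\|]$ for $y_k$, and in $[0,2\|U_K^x\|]$ for $x$. Thus
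\[\limsup_{k\to\infty}\|d_{y_k}^{\eta_k}-d_x^0\|\leq2\|U_K^x\|,\]
and we take the infimum over $K$.
\end{proof}

The proof uses only that $\eta_k\geq0$ tends to $0$, and not its monotonicity.

\subsection{Scaling limit of the boundary}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n=2k+1$ and $\eta_k:=1/b_n$, so that $\eta_k\sim\Lambda(k)/(2k)^{\alpha-1/2}$. For $t\in[0,1]$, put
\[i_k(t):=\min(\lfloor nt\rfloor,2k)\qquad\text{and}\qquad x_k(t):=\eta_k\,W(M_k)_{i_k(t)}.\]
If $(v_0,\ldots,v_{2k})$ is the contour of $M_k$, Lemma \ref{lem:distance} says that
\begin{equation}\label{eq:exact}
\eta_k\,d_{\partial M_k}\big(v_{i_k(s)},v_{i_k(t)}\big)=d_{x_k}^{\eta_k}(s,t),\qquad s,t\in[0,1].
\end{equation}
In particular, the metric space $\eta_k\cdot\partial M_k$ is a function of $x_k$.

By Proposition \ref{prop:law} and Lemma \ref{lem:excursion}, $x_k$ converges in distribution to $\Xe$; stopping at $2k$ only changes the value at $t=1$, by $\eta_k$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure. There are then increasing homeomorphisms $\varphi_k$ of $[0,1]$ such that $y_k:=x_k\circ\varphi_k$ converges uniformly to $\Xe$. Formula \eqref{eq:d} commutes with such time changes, so Lemmas \ref{lem:small} and \ref{lem:continuity} give
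\[\sup_{s,t\in[0,1]}\left|d_{x_k}^{\eta_k}(\varphi_k(s),\varphi_k(t))-d^0_{\Xe}(s,t)\right|=\big\|d_{y_k}^{\eta_k}-d^0_{\Xe}\big\|\underset{k\to\infty}{\longrightarrow}0\qquad\text{a.s.}\]
For each $t\in[0,1]$, pair the vertex $v_{i_k(\varphi_k(t))}$ with the image of $t$ in $\Lts_\beta$. This is a correspondence between $\eta_k\cdot\partial M_k$ and $\Lts_\beta$, and by \eqref{eq:exact} its distortion is the supremum above. The Gromov--Hausdorff distance is at most half of the distortion, so it tends to zero.
\end{proof}

\begin{Rk}
After Section \ref{sec:Boltzmann}, the assumption on $\q$ is used only through the asymptotics of $F_k$ in \eqref{eq:Fk}. In particular, we never had to check that $S$ is centred, nor to find the radius of convergence of $\sum_j\Fs_jz^j$.
\end{Rk}

\end{document}
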